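\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\org}{\mathbf o}
\newcommand{\PP}{\mathbf P}
\newcommand{\vc}{\mathbin{;}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\TPN}{\mathbf{PNTrans}}
\newcommand{\fg}{[\mathbf f,\mathbf g]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remq}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newenvironment{restated}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}

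\title{Squier conditions of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucas proved that a convergent word rewriting system, with its critical pairs and critical triples filled, generates a $(4,2)$-category that is coherent above normal forms. We determine how far this statement extends. For words, and more generally for planar trees, it holds in every depth: filling the critical branchings of all orders makes the strict $\omega$-groupoid of rewriting paths to a normal form contractible. For $n$-polygraphs with $n\geq 3$ it fails in general, already for critical triples, and we give a necessary and sufficient local condition in that case. As applications, we obtain polygraphic resolutions from convergent tree rewriting systems, and we remove the weight hypothesis from the coherence theorem for pseudonatural transformations.
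\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Coherence from critical branchings}

An $n$-polygraph is a rewriting system on the top cells of a free strict $(n-1)$-category. It rewrites vertices if $n=1$, words if $n=2$, and string diagrams if $n=3$. One can extend it by invertible generators of higher dimension, and we say that an $(n+k)$-cell has \emph{degree} $k$. The rewriting paths from $u$ to $v$, with the higher cells between them, then form a strict $\omega$-groupoid.

Suppose that the system is convergent and that $v$ is the normal form of $u$. If every critical pair is filled by a generator of degree $1$, this $\omega$-groupoid is connected. This is the key step in Squier's theorem \cite{SOK}, which Guiraud and Malbos proved for every $n$ \cite{GM09}. Lucas \cite{L} defined, for every $n$, the \emph{$n$-Squier condition of depth $2$}, in which the critical triples are also filled. He proved that for $n=2$ it makes the $\omega$-groupoid simply connected \cite[Theorem 1.4.9]{L}, and he deduced a coherence theorem for pseudonatural transformations.

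These are the cases $d=1$ and $(n,d)=(2,2)$ of the following statement.
\begin{quote}
$(\mathrm S_{n,d})$ Extend a convergent $n$-polygraph by one generator of degree $k$ filling each critical $(k+1)$-fold branching, for $1\le k\le d$. Then, for all $k<d$, any two parallel cells of degree $k$ that end at a normal form are joined by a cell of degree $k+1$.
\end{quote}
We show that \emph{$(\mathrm S_{n,d})$ holds if and only if $n\le 2$ or $d=1$}.

\subsection*{The Squier condition of depth $d$}

The positive result holds for \emph{arboreal} polygraphs, which rewrite planar trees. They are the polygraphs with $n=3$ whose generators have a single output, and they include all polygraphs with $n\le2$, up to a shift of dimensions. Fillings of degree $k\geq3$ are not defined in \cite{L}. We define them by prescribing only the leading part of their boundary, that is, the faces that start at the source of the branching. This gives the \emph{Squier condition of depth $d$}. Below, $\Sigma^{*(p)}$ is the free strict $\omega$-category on $\Sigma$ whose cells of dimension greater than $p$ are invertible.

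\begin{restated}{thm:main}
Let $2\le d\le\infty$, and let $\Sigma$ be an arboreal polygraph satisfying the Squier condition of depth $d$. In every degree $k<d$, the category $\Sigma^{*(3)}$ is coherent above normal forms and $\Sigma^{*(2)}$ is coherent.
\end{restated}

The required fillings always exist (Theorem \ref{thm:exist}). Theorem \ref{thm:main} follows from a necessary and sufficient criterion, which applies to any choice of generators in degrees $k\geq3$ (Theorem \ref{thm:criterion}). One consequence is that a $2$-category presented by a finite convergent arboreal $3$-polygraph has a polygraphic resolution that is finite in each dimension.

For general string diagrams, the situation is different.

\begin{restated}{thm:counter}
For every $n\geq3$, there is a finite $(n+1,n)$-polygraph $\Sigma$ satisfying the $n$-Squier condition, with no critical $k$-fold branching for any $k\geq3$, such that neither $\Sigma^{*(n)}$ nor $\Sigma^{*(n-1)}$ is coherent above normal forms in degree $1$.
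\end{restated}

This refutes $(\mathrm S_{n,d})$ for all $n\geq 3$ and $d\geq2$, whatever shape is prescribed for the higher fillings. In the example, one local branching is both a Peiffer branching and a critical pair in context, so it receives two fillings. We call a polygraph \emph{consistent} when such fillings are always equivalent. In depth $2$ there is no other obstruction.

\begin{restated}{thm:two}
Let $n\geq1$ and let $\Sigma$ satisfy the $n$-Squier condition of depth $2$. Then $\Sigma^{*(n)}$ is coherent above normal forms in degrees $0$ and $1$ if and only if $\Sigma$ is consistent. In that case $\Sigma^{*(n-1)}$ is coherent in degrees $0$ and $1$.
\end{restated}

Consistency is automatic for $n\le2$, so this also gives a short proof of Lucas's theorem. We do not treat consistent non-arboreal polygraphs in depth $d\geq3$.

The restriction to normal forms cannot be dropped in general (Example \ref{ex:nf}). For pseudonatural transformations it appears in \cite{L} as a condition on the weight of the target, and there it can be removed.

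\begin{restated}{thm:pn}
Any two parallel $3$-cells of $\TPN\fg^{*(2)}$ are joined by a $4$-cell.
\end{restated}

\subsection*{Earlier work}

Higher critical branchings go back to Anick's resolution \cite{An} and to Brown's collapsing scheme \cite{Br}. For words, Guiraud and Malbos use them to build a polygraphic resolution, in which the rewriting steps are inverted \cite{GM12}. Lucas's thesis gives a version for Gray monoids, based on the simplicial structure of local branchings \cite{Lth}, and Henry gives one for quasicategories \cite{He}. These are resolutions of the presented monoid or category. The first assertion of Theorem \ref{thm:main} concerns instead a strict category in which rewriting steps are not invertible. For words, the second assertion is a variant of the theorem of \cite{GM12}.

For $n=1$, Malbos, Massacrier and Struth prove a cubical Newman lemma for triple branchings and construct acyclic cubical groupoids \cite{MMS}. For trees, resolutions of \emph{linear} operads are due to Dotsenko and Khoroshkin \cite{DK} and to Malbos and Ren \cite{MR}. Our complex of leading parts is close to the inclusion--exclusion complex of \cite{DK}. Reducing to leading parts is the usual method in all this linear work.

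\subsection*{Sketch of the proof of Theorem \ref{thm:main}}

Because the exchange laws are strict, the $\omega$-groupoid of paths from $u$ to its normal form is not free, and we cannot read its homotopy groups off a cell complex. Theorem \ref{thm:two} shows that it is simply connected. We associate to it a chain complex $K(u)$ and prove a Hurewicz theorem. The difficulty lies in degree $2$, where a central extension has to be split. We split it using the first degrees of a normalisation strategy in the sense of \cite{GM12}.

The complex $K(u)$ is filtered by the rewriting order. Its graded pieces are spanned by the connected dominating sets of the graph of overlaps between redexes. In a tree, a deepest redex provides a contraction of this complex.

\subsection*{Organisation}

Section \ref{sec:rew} gives the definitions and states the main theorems. Section \ref{sec:two} treats depth $2$ and contains the counterexamples. Section \ref{sec:app} gives the applications, assuming the results on arboreal polygraphs. Those results are proved in Sections \ref{sec:lin} and \ref{sec:proof}.

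\section{Rewriting in polygraphs}\label{sec:rew}

Sections \ref{ss:pol} and \ref{ss:br} fix the vocabulary, following \cite{GM09,L}. Arboreal polygraphs are introduced in Section \ref{ss:arb}, and the Squier condition of depth $d$ in Section \ref{ss:coh}.

\subsection{Polygraphs}\label{ss:pol}

All categories are strict and globular, and composition is written in diagrammatic order. We refer to \cite{Book} for polygraphs. Throughout, $n\geq1$ and $\Sigma$ is an $(\omega,n)$-polygraph, possibly with no generators above some dimension.

\begin{nota}
Let $\C$ be $\Sigma^{*(n)}$ or $\Sigma^{*(n-1)}$. We call the $(n-1)$-cells \emph{objects}, the $n$-generators \emph{rules}, the $n$-cells of $\Sigma^{*(n)}$ \emph{paths}, and the paths of length $1$ \emph{steps}. We write
\[
x\cdot y=x\star_{n-1}y,\qquad x\vc y=x\star_n y,\qquad \org(x)=\s_{n-1}(x).
\]
The cells with $(n-1)$-source $u$ and $(n-1)$-target $v$ form an $\omega$-groupoid $\C(u,v)$, whose $k$-cells are the cells of degree $k$. For $X,Y$ of degree $1$, we write $X\equiv Y$ if there is a cell $X\to Y$.
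\end{nota}

Let $\Sigma[\square]$ be obtained by adding an $(n-1)$-generator $\square$ with a chosen boundary. A \emph{context} is an object $C$ of $\Sigma[\square]$ in which $\square$ occurs once. Substitution gives $\omega$-functors $x\mapsto C[x]$ from $\C(u,v)$ to $\C(C[u],C[v])$. We use the following standard descriptions of free categories \cite{Book,Fo,GM09}.
\begin{itemize}
\item[(P1)] The steps are the cells $C[f]$ with $f$ a rule. The category of paths is generated by the steps, subject to the \emph{exchange moves}
\[
C[a\star_i\s b]\cdot C[\t a\star_i b]=C[\s a\star_i b]\cdot C[a\star_i\t b]
\qquad(a,b\text{ steps},\ i\le n-2).
\]
The cells of degree $0$ of $\Sigma^{*(n-1)}$ form the groupoid with the same presentation.
\item[(P2)] A cell of $\C$ of degree $k\geq1$ is a composite, for the $\star_j$ with $j\geq n$, of identities and of cells $h\cdot C[\alpha]^{\pm1}\cdot h'$. Here $\alpha$ is a generator of degree $k$, and $h,h'$ have degree $0$.
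\item[(P3)] A functor on $\C$, or on its cells up to a given dimension, is defined by choosing images of the generators with the correct boundaries. The images of invertible generators must be invertible.
\end{itemize}

The polygraph is \emph{terminating} if it has no infinite sequence of consecutive steps, and \emph{convergent} if it is also confluent. An object is \emph{normal} if it is the source of no step. In the convergent case, $\hat u$ is the normal form of $u$.

\begin{defn}
The category $\C$ is \emph{coherent in degree $k$} if any two parallel cells of degree $k$ are joined by a cell of degree $k+1$. It is \emph{coherent above normal forms} in degree $k$ if this holds in every $\C(u,v)$ with $v$ normal.
\end{defn}

If $\Sigma$ is convergent, the two notions agree for $\Sigma^{*(n-1)}$, since composing with a path $v\to\hat v$ is then an isomorphism.

\subsection{Branchings and fillings}\label{ss:br}

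\begin{defn}
A \emph{$k$-fold local branching} is a $k$-tuple of steps with a common source. It is \emph{aspherical} if two of its steps are equal. It is \emph{Peiffer} if it is not aspherical and, up to order, has the form
\[
(a_1\star_i v,\dots,a_m\star_i v,\ w\star_i a_{m+1},\dots,w\star_i a_k),\qquad 0<m<k,\quad i\le n-2,
\]
where $a_1,\dots,a_m$ have source $w$ and the other $a_j$ have source $v$. It is \emph{critical} if it is of neither kind and is minimal for the order $b\subseteq C[b]$. Critical branchings are counted up to the order of their steps.
\end{defn}

A non-trivial context increases lexicographically the sequence of lengths of the iterated sources $\s_{n-1},\dots,\s_1$. So every local branching is $C[b]$ for some minimal $b$, and $b$ is aspherical, Peiffer or critical. A terminating polygraph whose critical pairs are confluent is convergent \cite{GM09}.

\begin{defn}
A \emph{filling} of a local branching $(f,g)$ consists of paths $f',g'$ and a cell $A:f\cdot f'\to g\cdot g'$. The \emph{$n$-Squier condition} (of depth $1$) requires that $\Sigma$ be convergent and that its generators of degree $1$ consist of one filling of each critical pair.
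\end{defn}

\begin{prop}[{\cite[Lemma 4.3.3]{GM09}}]\label{prop:squier}
Under the $n$-Squier condition, $\Sigma^{*(n)}$ is coherent above normal forms in degree $0$.
\end{prop}

\begin{defn}
Assume the $n$-Squier condition. The \emph{elementary fillings} are the fillings $C[A]$ and $C[A^{-1}]$, where $A$ is one of the following:
\begin{itemize}
\item the identity of a step $f$, as a filling of $(f,f)$;
\item the identity of $a\star_i b$, for steps $a,b$ and $i\le n-2$, as a filling of $(a\star_i\s b,\s a\star_i b)$ with $f'=\t a\star_i b$ and $g'=a\star_i\t b$;
\item a generator of degree $1$.
\end{itemize}
A \emph{filling} of a local branching $(f,g,h)$ is a cell of degree $2$ of the form
\begin{equation}\label{eq:triple}
(A_{f,g}\cdot p)\vc(g\cdot B)\vc(A_{g,h}\cdot q)\ \longrightarrow\ (f\cdot B_1)\vc(A_{f,h}\cdot r)\vc(h\cdot B_2),
\end{equation}
where $A_{f,g},A_{g,h},A_{f,h}$ are elementary fillings of the indicated pairs, $p,q,r$ are paths, and $B,B_1,B_2$ have degree $1$. The \emph{$n$-Squier condition of depth $2$} requires in addition that the generators of degree $2$ consist of one filling of each critical triple.
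\end{defn}

This is the shape used in \cite[Definition 1.4.7]{L}, and the fillings called canonical there are elementary. Every $2$-fold local branching has an elementary filling, but it may have several.

\begin{defn}
Two fillings $A:f\cdot f'\to g\cdot g'$ and $B:f\cdot f''\to g\cdot g''$ of $(f,g)$ are \emph{equivalent} if there are paths $r,r'$ and cells $X:f'\cdot r\to f''\cdot r'$ and $Y:g'\cdot r\to g''\cdot r'$ of $\Sigma^{*(n)}$ such that
\[
(A\cdot r)\vc(g\cdot Y)\equiv(f\cdot X)\vc(B\cdot r').
\]
The polygraph is \emph{consistent} if any two elementary fillings of the same branching are equivalent.
\end{defn}

\subsection{Arboreal polygraphs}\label{ss:arb}

\begin{defn}
An $(\omega,3)$-polygraph is \emph{arboreal} if the $1$-target of each generator of dimension at least $2$ is a $1$-generator.
\end{defn}

The objects of an arboreal polygraph are planar forests, with nodes labelled by $2$-generators and edges by $1$-generators. A tree may be a single edge. The composition $\star_0$ is juxtaposition and $\star_1$ is grafting. A step from $u$ is a rule together with an occurrence of its source in $u$. The set of nodes of this occurrence is the \emph{redex} of the step. If the polygraph terminates, every redex is a non-empty subtree, since a rule whose source has no node applies to its own target.

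\begin{remq}\label{rem:susp}
The \emph{suspension} of a polygraph $\Sigma$ has two $0$-cells $-$ and $+$, and its $(k+1)$-generators are the $k$-generators of $\Sigma$, all going from $-$ to $+$. The cells from $-$ to $+$ in the free category are the cells generated by $\Sigma$, with the same steps, branchings and fillings. The suspension of any $(\omega,2)$-polygraph is arboreal, and so is the double suspension of any $(\omega,1)$-polygraph. Every definition and result for arboreal polygraphs therefore applies to all polygraphs with $n\le2$.
\end{remq}

The \emph{overlap graph} of a forest $u$ has the steps from $u$ as vertices, two of them being adjacent when their redexes meet. A non-empty set of vertices is \emph{connected} if it induces a connected subgraph. It is \emph{dominating} if every other vertex is adjacent to one of its elements.

\begin{lem}\label{lem:forest}
Let $\Sigma$ be arboreal and terminating.
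\begin{enumerate}
\item The connected sets of $k$ steps from $u$ correspond bijectively to the pairs $(C,b)$, where $b$ is a critical $k$-fold branching and $C[b]$ has source $u$. The set is dominating if and only if $C$ is normal.
\item Under the Squier condition, every $2$-fold local branching has a unique elementary filling. In particular $\Sigma$ is consistent.
\end{enumerate}
\end{lem}
\begin{proof}
The steps of a Peiffer branching form a disconnected set. Conversely, the components of a disconnected set cover disjoint subtrees. Among these subtrees, choose one whose root node is deepest, and let $t$ be the full subtree of $u$ rooted at that node. Then $t$ meets no other component. The factorisation $u=(a\star_0t\star_0a')\star_1v$, where $a,a'$ are $1$-cells, shows that the branching is Peiffer.

The redexes of a connected set cover a subtree. Replacing this subtree by $\square$ is the only way to write the set as $C[b]$ with $b$ minimal. The steps from $C$ are the steps from $u$ whose redex avoids this subtree. This proves (1).

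The three kinds of elementary fillings occur respectively for equal steps, for disjoint redexes, and for distinct steps whose redexes meet. In the first two cases the filling is determined by the steps. In the third it is unique by (1).
\end{proof}

\subsection{Coherence in arbitrary depth}\label{ss:coh}

Let $\Sigma$ be arboreal and satisfy the Squier condition of depth $2$.

\begin{defn}\label{def:lead}
For a forest $u$, let $L_k(u)$ be the free abelian group on the pairs $(C,\alpha)$, where $\alpha$ is a generator of degree $k$, the context $C$ is normal, and $C[\org\alpha]=u$. Let $x$ be a cell of $\Sigma^{*(3)}$ of degree $k$ with $\org(x)=u$. Its \emph{leading part} $\lambda(x)\in L_k(u)$ is defined as follows.
\begin{itemize}
\item If $k\geq1$, decompose $x$ as in (P2). Each factor $h\cdot C[\alpha]^{\pm1}\cdot h'$ with $h$ an identity and $C$ normal contributes $\pm(C,\alpha)$. The other factors contribute $0$.
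\item If $k=0$, then $\lambda(x)=(C,\alpha)$ if $x$ begins with a step $C[\alpha]$ with $C$ normal, and $\lambda(x)=0$ otherwise.
\end{itemize}
The \emph{leading complex} $L(u)$ has the differential $\partial(C,\alpha)=\lambda(C[\s\alpha])-\lambda(C[\t\alpha])$.
\end{defn}

We check in Section \ref{ss:K} that $\lambda$ is well defined and that $\partial^2=0$.

Suppose that the generators of degree $k$ correspond to the critical $(k+1)$-fold branchings, each with a chosen order. This always holds for $k=0$. If $\alpha$ corresponds to $(f_0,\dots,f_k)$ and $C$ is normal, put
\[
\langle C[f_0],\dots,C[f_k]\rangle=(C,\alpha).
\]
Extend this symbol so that it is alternating, and let it be $0$ on the sets of steps that are not both connected and dominating. By Lemma \ref{lem:forest}, it is then defined on all $(k+1)$-fold local branchings.

\begin{defn}
Let $2\le d\le\infty$. The polygraph $\Sigma$ satisfies the \emph{Squier condition of depth $d$} if, for every integer $k$ with $3\le k\le d$, it has exactly one generator $\alpha$ of degree $k$ for each critical branching $(f_0,\dots,f_k)$, no other generator of degree $k$, and
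\begin{equation}\label{eq:fill}
\lambda(\s\alpha)-\lambda(\t\alpha)=\sum_{i=0}^k(-1)^i\langle f_0,\dots,f_{i-1},f_{i+1},\dots,f_k\rangle .
\end{equation}
\end{defn}

One may picture $\alpha$ as a cube whose initial edges are the $f_i$. Equation \eqref{eq:fill} concerns only the faces through the initial vertex, and leaves the rest of the boundary free. We can now state the main results.

\begin{thm}\label{thm:two}
Let $n\geq1$ and let $\Sigma$ satisfy the $n$-Squier condition of depth $2$. Then $\Sigma^{*(n)}$ is coherent above normal forms in degrees $0$ and $1$ if and only if $\Sigma$ is consistent. In that case $\Sigma^{*(n-1)}$ is coherent in degrees $0$ and $1$.
\end{thm}

\begin{thm}\label{thm:main}
Let $2\le d\le\infty$, and let $\Sigma$ be an arboreal polygraph satisfying the Squier condition of depth $d$. In every degree $k<d$, the category $\Sigma^{*(3)}$ is coherent above normal forms and $\Sigma^{*(2)}$ is coherent.
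\end{thm}

\begin{thm}\label{thm:exist}
Every convergent arboreal $3$-polygraph extends, by generators of higher degree, to an arboreal polygraph satisfying the Squier condition of depth $\infty$. So does every arboreal $(3+d,3)$-polygraph satisfying the Squier condition of depth $d$, for $1\le d<\infty$.
\end{thm}

\begin{thm}\label{thm:criterion}
Let $\Sigma$ be an arboreal polygraph satisfying the Squier condition of depth $2$, with arbitrary generators in higher degrees, and let $2\le d\le\infty$. The following are equivalent:
\begin{enumerate}
\item $\Sigma^{*(3)}$ is coherent above normal forms in every degree $k<d$;
\item $H_k(L(u))=0$ for every forest $u$ and every $k$ with $2\le k<d$.
\end{enumerate}
They imply that $\Sigma^{*(2)}$ is coherent in every degree $k<d$.
\end{thm}

\section{Coherence in depth $2$}\label{sec:two}

In Section \ref{ss:newman} we prove Theorem \ref{thm:two} by an induction in the style of Newman's lemma. In Section \ref{ss:counter} we show that consistency and the restriction to normal forms are both needed.

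\subsection{Proof of Theorem \ref{thm:two}}\label{ss:newman}

Consistency is necessary. Indeed, given two fillings of the same branching, choose $r$ and $r'$ ending at the normal form. Coherence in degree $0$ provides $X$ and $Y$, and coherence in degree $1$ provides the required cell. For the rest of this subsection, $\Sigma$ is consistent and satisfies the $n$-Squier condition of depth $2$.

\begin{prop}\label{prop:newman}
For all paths $p,q:u\to\hat u$, there is exactly one $\equiv$-class $U(p,q)$ of cells $p\to q$ in $\Sigma^{*(n)}$.
\end{prop}
\begin{proof}
We work with $\equiv$-classes and use well-founded induction on $u$. If $u$ is normal, the only cells of degree $0$ or $1$ starting at $u$ are identities. Suppose that $u$ is not normal. A \emph{marked path} is a pair $(f,p)$, where $f$ is a step from $u$ and $p:\t f\to\hat u$ is a path.

\emph{Comparing marked paths.} Let $x=(f,p)$ and $y=(g,q)$. Choose an elementary filling $A:f\cdot f'\to g\cdot g'$ and a path $r:\t f'\to\hat u$, and put
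\[
T(x,y)=\bigl(f\cdot U(p,f'\cdot r)\bigr)\vc(A\cdot r)\vc\bigl(g\cdot U(g'\cdot r,q)\bigr).
\]
Two choices $r,r'$ are joined by a cell $R$, and the exchange law gives
\[
(A\cdot r)\vc(g\cdot g'\cdot R)=(f\cdot f'\cdot R)\vc(A\cdot r').
\]
So $T(x,y)$ does not depend on $r$. By consistency it does not depend on $A$ either. In particular,
\[
T((f,p),(f,q))=f\cdot U(p,q),\qquad T(y,x)=T(x,y)^{-1}.
\]

\emph{The cocycle relation.} We claim that for all marked paths,
\begin{equation}\label{eq:cocycle}
T(x,y)\vc T(y,z)=T(x,z).
\end{equation}
Changing the second component of a marked path composes $T$ with a class of the form $f\cdot U$. So the validity of \eqref{eq:cocycle} depends only on the three steps $f,g,h$. It does not depend on their order, and it holds when two of them are equal. Two cases remain.

If $(f,g,h)=C[b]$ with $b$ critical, place the generator \eqref{eq:triple} filling $b$ in the context $C$, and compose it with a path to $\hat u$. Its source and target represent the two sides of \eqref{eq:cocycle}, for suitable $x,y,z$.

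Otherwise, up to order and left-right symmetry,
\[
(f,g,h)=(C[a\star_iv],\ C[b\star_iv],\ C[w\star_ic])
\]
for steps $a,b$ from $w$ and a step $c:v\to v'$. Choose an elementary filling $A:a\cdot a'\to b\cdot b'$ and a path $r:C[\t a'\star_iv']\to\hat u$. Consider the marked paths
\begin{align*}
x&=(f,\ C[a'\star_ic]\cdot r), & z_a&=(h,\ C[(a\cdot a')\star_iv']\cdot r),\\
y&=(g,\ C[b'\star_ic]\cdot r), & z_b&=(h,\ C[(b\cdot b')\star_iv']\cdot r).
\end{align*}
The elementary fillings $C[1_{a\star_ic}]$ and $C[1_{b\star_ic}]$ show that $T(x,z_a)$ and $T(y,z_b)$ are identities. The elementary filling $C[A\star_iv]$ gives
\[
T(x,y)=C[A\star_ic]\cdot r=h\cdot C[A\star_iv']\cdot r=T(z_a,z_b).
\]
Hence $T(x,y)\vc T(y,z_b)=T(x,z_a)\vc T(z_a,z_b)=T(x,z_b)$, which proves the claim.

\emph{Forgetting the marks.} Each factorisation of a path $u\to\hat u$ into steps determines a marked path. An exchange move that does not involve the first step leaves this marked path unchanged. A move that involves it replaces $x$ by some $y$, and $T(x,y)$ is an identity because the move is itself an elementary filling. By (P1) and \eqref{eq:cocycle}, the class $T(x,y)$ depends only on the underlying paths. We obtain classes $T(p,q):p\to q$, for all $p,q:u\to\hat u$, which are closed under composition and inversion.

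By (P2), it remains to show that each cell $h\cdot C[A]\cdot h'$ between such paths, with $A$ a generator, belongs to one of these classes. If $h$ is an identity, this is the definition of $T$. Otherwise $h$ begins with a step $f$, and the class of the cell has the form $f\cdot U$ by the induction hypothesis.
\end{proof}

\begin{prop}
The category $\Sigma^{*(n-1)}$ is coherent in degrees $0$ and $1$.
\end{prop}
\begin{proof}
Choose a path $\pi_u:u\to\hat u$ for each $u$. For a step $f:u\to v$, let $\tau_f=U(f\cdot\pi_v,\pi_u)$. Extend $\tau$ to zigzags of steps by
\[
\tau_{f^{-1}}=f^{-1}\cdot\tau_f^{-1},\qquad \tau_{p\cdot q}=(p\cdot\tau_q)\vc\tau_p .
\]
This is compatible with the cancellation of inverse steps. It is compatible with exchange moves by Proposition \ref{prop:newman}. So a class $\tau_p:p\cdot\pi_v\to\pi_u$ is defined for every cell $p:u\to v$ of degree $0$.

Every cell $X:p\to q$ satisfies $(X\cdot\pi_v)\vc\tau_q\equiv\tau_p$. For $X=C[A]$ with $A$ a generator, this follows from Proposition \ref{prop:newman}. The relation is preserved by $\vc$ and by inversion, and the exchange law shows that it is preserved by $X\mapsto h\cdot X\cdot h'$. Thus $(\tau_p\vc\tau_q^{-1})\cdot\pi_v^{-1}$ is the unique class of cells from $p$ to $q$.
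\end{proof}

\subsection{Counterexamples}\label{ss:counter}

\begin{thm}\label{thm:counter}
For every $n\geq3$, there is a finite $(n+1,n)$-polygraph $\Sigma$ satisfying the $n$-Squier condition, with no critical $k$-fold branching for any $k\geq3$, such that neither $\Sigma^{*(n)}$ nor $\Sigma^{*(n-1)}$ is coherent above normal forms in degree $1$.
\end{thm}
\begin{proof}
Take one $0$-cell, no generators in dimensions $1,\dots,n-2$, and three generators $a,b,c$ in dimension $n-1$. By the Eckmann--Hilton argument, the compositions $\star_0,\dots,\star_{n-2}$ coincide and are commutative. We write them as a product. The objects form the free commutative monoid on $a,b,c$. Take the rules
\[
f:ab\to b,\qquad g:ac\to c .
\]
Each step deletes one $a$, so the system terminates. Each object is the source of at most one step for each rule. Hence all $k$-fold local branchings with $k\geq3$ are aspherical. The non-aspherical pairs are the $(wcf,wbg)$ with $w$ a monomial. The only minimal one is $(cf,bg)$, and it is not Peiffer, because $a$ occurs only once in $abc$. Both of its steps have target $bc$. Adding one generator $A:cf\to bg$ therefore gives a polygraph satisfying the $n$-Squier condition.

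The exchange law gives $(acf)\cdot(bg)=fg=(abg)\cdot(cf)$. So the cells
\[
X=(aA)\cdot(cf),\qquad Y=(acf)\cdot A
\]
both go from $(acf)\cdot(cf)$ to $fg$. These are paths from $a^2bc$ to the normal form $bc$. There is no generator of degree $2$, so it suffices to prove that $X\neq Y$ in $\Sigma^{*(n-1)}$.

We count the occurrences of $A$ in the empty context, using a derivation as in \cite{GM09}. Put $\chi(x)=1$ if $\org(x)$ is the empty monomial, and $\chi(x)=0$ otherwise. The function $\chi$ is multiplicative. No step starts or ends at the empty monomial, so $\chi(x)=\chi(y)$ whenever $x\cdot y$ or $x\vc y$ is defined. It follows that we obtain an $(n+1,n-1)$-category by replacing the cells $x$ of degree $1$ by pairs $(x,m)$ with $m\in\Z$, where
\[
(x,m)(y,m')=(xy,\ \chi(y)m+\chi(x)m'),
\]
and where $\cdot$ and $\vc$ add the second components. By (P3), the assignment $A\mapsto(A,1)$ extends to a functor $x\mapsto(x,N(x))$. We have $N(X)=\chi(a)=0$ and $N(Y)=1$.
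\end{proof}

\begin{ex}\label{ex:nf}
Let $n=1$. Take three rules $f,g,h:u\to v$ and a rule $r:v\to w$. Add the generators $A:f\to g$, $B:g\to h$ and $D:f\to h$, and one generator $(A\vc B)\cdot r\to D\cdot r$. The Squier condition holds in every depth. However, $\Sigma^{*(1)}(u,v)$ is the free groupoid on the triangle $A,B,D$, so $A\vc B\not\equiv D$. By suspension, the restriction to normal forms is needed for every $n$.
\end{ex}

\section{Applications}\label{sec:app}

In Section \ref{ss:res} we draw consequences from Theorems \ref{thm:main} and \ref{thm:exist}. Section \ref{ss:pn} deals with pseudonatural transformations.

\subsection{Polygraphic resolutions}\label{ss:res}

A \emph{polygraphic resolution} of a $2$-category is an $(\omega,2)$-polygraph that presents it, and in whose free $(\omega,2)$-category any two parallel cells of dimension at least $3$ are joined by a cell. A $2$-category has type $\mathrm{FDT}_\infty$ if it has such a resolution with finitely many generators in each dimension \cite{GM12}.

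\begin{cor}
A $2$-category presented by a convergent arboreal $3$-polygraph has a polygraphic resolution whose generators of dimension $k+2$ are the critical $k$-fold branchings, for all $k\geq1$. If the $3$-polygraph is finite, the $2$-category has type $\mathrm{FDT}_\infty$.
\end{cor}
\begin{proof}
Apply Theorems \ref{thm:exist} and \ref{thm:main}. The source of a critical $k$-fold branching is a tree covered by $k$ redexes, so a finite polygraph has finitely many such branchings.
\end{proof}

\begin{ex}
The $3$-polygraph underlying the polygraph of bicategories on a given set of objects is arboreal, and it is convergent \cite[Theorem 3.1.6]{L}. For a single object it presents the monoidal category of finite ordinals and monotone maps, which therefore has type $\mathrm{FDT}_\infty$.
\end{ex}

\subsection{Coherence for pseudonatural transformations}\label{ss:pn}

Let $\mathbf f,\mathbf g:\mathbf C\to\mathbf D$ be maps of sets. The $(4,2)$-polygraph $\TPN\fg$ of \cite[Section 3.3]{L} describes two bicategories, two pseudofunctors and a pseudonatural transformation. Its set of $0$-cells is $\mathbf C\sqcup\mathbf D$. We omit all indices. The $1$-generators are \emph{strands} $c$ within $\mathbf C$, strands $d$ within $\mathbf D$, and \emph{markers} $m_{\mathbf f},m_{\mathbf g}$ from $\mathbf C$ to $\mathbf D$. So a $1$-cell contains at most one marker. Its \emph{weight} is its number of strands. The $2$-generators have the shapes
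\[
cc\Rightarrow c,\quad dd\Rightarrow d,\quad cm_{\mathbf f}\Rightarrow m_{\mathbf f}d,\quad cm_{\mathbf g}\Rightarrow m_{\mathbf g}d,\quad m_{\mathbf g}\Rightarrow m_{\mathbf f}d,\quad 1\Rightarrow c,\quad 1\Rightarrow d .
\]
Call \emph{head} a strand, or a marker followed by a strand. The $1$-target of every generator of dimension $2$ or $3$ is a head.

The part $\TPN^{++}\fg$ without units satisfies the $2$-Squier condition of depth $2$ \cite[Lemma 4.2.2]{L}. For $k\geq2$, its critical $k$-fold branchings form five families, with sources $c^{k+1}$, $d^{k+1}$, $c^km_{\mathbf f}$, $c^km_{\mathbf g}$ and $c^{k-1}m_{\mathbf g}$. Only the last family uses the rule $m_{\mathbf g}\Rightarrow m_{\mathbf f}d$. Theorems \ref{thm:exist} and \ref{thm:main} give the following.

\begin{cor}
By adding five families of generators in each dimension greater than $4$, one extends $\TPN^{++}\fg$ to a polygraph whose free $(\omega,2)$-category is coherent above normal forms in all degrees.
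\end{cor}

We return to the full polygraph. Lucas proved that two parallel $3$-cells of $\TPN\fg^{*(2)}$ are joined by a $4$-cell when their $1$-target has weight $1$ \cite[Theorem 3.3.8]{L}. We reduce the general case to this one.

\begin{lem}\label{lem:split}
Consider a $2$-polygraph with the $1$-generators above, in which the target of every $2$-generator is a head. Every $2$-cell $h:u\Rightarrow v_1v_2$, with $v_1$ a head, factors uniquely as
\begin{equation}\label{eq:split}
h=(u_1\star_0h_2)\star_1(h_1\star_0v_2),\qquad h_2:u_2\Rightarrow ev_2,\qquad h_1:u_1e\Rightarrow v_1,
\end{equation}
where $e$ is empty or a marker, and $u_1$ does not end with a marker.
\end{lem}
\begin{proof}
We prove existence by induction on the length. For an identity, take $u_1=v_1$. Suppose that $h$ has the form \eqref{eq:split}, and precompose it with a generator $\gamma$ in context. Since $u_1$ does not end with a marker, the head $\t\gamma$ lies entirely in $u_1$ or entirely in $u_2$. In the second case, absorb $\gamma$ into $h_2$. In the first, exchange it with $h_2$ and absorb it into $h_1$. If the new $u_1$ ends with a marker $m$, then $e$ is empty. We then remove $m$ from $u_1$, and replace $e$ by $m$ and $h_2$ by $m\star_0h_2$.

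Erasing the markers turns a $2$-cell $h$ into a planar forest $|h|$, with one tree for each strand of $\t h$. In \eqref{eq:split} we have $|h|=|h_1|\star_0|h_2|$. We claim that $\t h$ and $|h|$ determine $h$, and argue by induction on the number of nodes, then on the weight of $\t h$. If there is no node, $h$ is an identity. If the weight is $1$, the last step of $h$ is the root of $|h|$, in a context determined by $\t h$, and we remove it. If the weight is larger, then $v_1$ and the first tree determine $h_1$. The source of $h_1$ determines $u_1$ and $e$. Finally, $ev_2$ and the other trees determine $h_2$. This proves the claim, and the same three deductions give uniqueness in \eqref{eq:split}.
\end{proof}

\begin{thm}\label{thm:pn}
Any two parallel $3$-cells of $\TPN\fg^{*(2)}$ are joined by a $4$-cell.
\end{thm}
\begin{proof}
We use induction on the weight of the $1$-target $v$. If it is $0$, the only $3$-cells are identities. Otherwise write $v=v_1v_2$ with $v_1$ a head. Lemma \ref{lem:split} applies to a context $C$ of a $3$-generator $A$, because the target of $\square$ is a head. Hence every cell $X=C[A]^{\pm1}$ with $1$-target $v$ can be written
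\[
X=(u_1\star_0X_2)\star_1(X_1\star_0v_2),
\]
and this expression restricts to \eqref{eq:split} on $\s X$ and on $\t X$. By uniqueness and the exchange law, the same holds for $\star_2$-composites of such cells, that is, for all $3$-cells with $1$-target $v$.

If $X$ and $Y$ are parallel, uniqueness shows that $X_i$ and $Y_i$ are parallel for $i=1,2$. Lucas's theorem joins $X_1$ to $Y_1$, and the induction hypothesis joins $X_2$ to $Y_2$. Composing these two $4$-cells joins $X$ to $Y$.
\end{proof}

\section{Linearisation of an arboreal polygraph}\label{sec:lin}

In this section $\Sigma$ is arboreal and satisfies the Squier condition of depth $2$, and $\C$ is either $\Sigma^{*(3)}$ or $\Sigma^{*(2)}$. By Lemma \ref{lem:forest} and Theorem \ref{thm:two}, each $\C(u,\hat u)$ is connected and simply connected. We define a chain complex $K(u)$ in Section \ref{ss:K} and a normalisation in low degrees in Section \ref{ss:cone}. In Section \ref{ss:hur} we show that $K(u)$ computes the higher homotopy groups of $\C(u,\hat u)$.

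\subsection{The chain complex of a forest}\label{ss:K}

Let $\PP(u,v)$ be the set of connected components of $\C(u,v)$, and write $\bar x$ for the component of a cell $x$. If $\rho:C\to C'$ is a path between contexts and $x$ lies in $\C(u,v)$, the exchange law, applied to each step of $\rho$, gives
\begin{equation}\label{eq:nat}
C[x]\cdot\rho[v]=\rho[u]\cdot C'[x].
\end{equation}

\begin{defn}
The abelian group $K_k(u)$ is generated by the triples $(h,C,\alpha)$, where $\alpha$ is a generator of degree $k$, $C$ is a context and $h\in\PP(u,C[\org\alpha])$. The relations are
\[
(h,C,\alpha)=(h\cdot\rho[\org\alpha],C',\alpha)\qquad\text{for each path }\rho:C\to C'.
\]
\end{defn}

\begin{lem}\label{lem:basis}
The triples with $C$ normal form a basis of $K_k(u)$. Thus
\[
K_k(u)=\bigoplus_v\Z[\PP(u,v)]\otimes L_k(v).
\]
\end{lem}
\begin{proof}
Give $\square$ the boundary of $\org\alpha$. The polygraph $\Sigma[\square]$ is arboreal. It terminates, since substituting $\org\alpha$ for $\square$ sends steps to steps. No redex contains $\square$, so it has the same critical branchings as $\Sigma$, and it satisfies the Squier condition. By Proposition \ref{prop:squier}, all paths $C\to\hat C$ give the same element $\nu_C\in\PP(C[\org\alpha],\hat C[\org\alpha])$. The map $(h,C,\alpha)\mapsto(h\cdot\nu_C,\hat C,\alpha)$ therefore respects the relations. It is inverse to the map from the free abelian group on the triples with $C$ normal.
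\end{proof}

Components and contexts act on these groups by
\[
g\cdot(h,D,\alpha)=(g\cdot h,D,\alpha),\qquad C[(h,D,\alpha)]=(C[h],C[D],\alpha).
\]
By \eqref{eq:nat} and the defining relations, for $m\in K_k(u)$ and a path $\rho:C\to C'$,
\begin{equation}\label{eq:R}
C[m]=\rho[u]\cdot C'[m].
\end{equation}

\begin{lem}\label{lem:lin}
For each $k\geq0$, there is a unique way to assign $\Lambda(x)\in K_k(\org x)$ to the cells $x$ of degree $k$ so that $\Lambda$ vanishes on identities, $\Lambda(\alpha)=(1,\square,\alpha)$ for generators, and
\begin{align*}
\Lambda(x\star_iy)&=\Lambda(x)\star_i\org y+\org x\star_i\Lambda(y)&&(i=0,1),\\
\Lambda(x\cdot y)&=\Lambda(x)+\bar x\cdot\Lambda(y),\\
\Lambda(x\star_jy)&=\Lambda(x)+\Lambda(y)&&(j\geq3).
\end{align*}
\end{lem}
\begin{proof}
Keep the cells of $\C$ of dimension less than $3+k$. In dimension $3+k$, take the pairs $(x,m)$ with $m\in K_k(\org x)$, composed by the three formulas, with identities $(1,0)$. We check that this is a $(3+k)$-category.

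The associativity and unit laws, and the exchange law between $\star_0$ and $\star_1$, hold because components and contexts act functorially. The exchange laws involving $\star_j$ with $j\geq3$ hold because the actions are linear and $j$-composable cells lie in the same component. The exchange law between $\star_i$ and $\cdot$ reduces to
\[
m\star_iv=(u\star_i\bar y)\cdot(m\star_iv')\qquad(m\in K_k(u),\ \bar y\in\PP(v,v'))
\]
and its mirror image. If $y$ is a path, this is \eqref{eq:R} with $\rho=\square\star_iy$. It extends to zigzags by composition and inversion.

A pair $(x,m)$ is invertible whenever $x$ is. By (P3), the projection to $\C$ has a unique section with the prescribed values on generators.
\end{proof}

For $k\geq1$, define $\partial:K_k(u)\to K_{k-1}(u)$ by
\[
\partial(h,C,\alpha)=h\cdot C[\Lambda(\s\alpha)-\Lambda(\t\alpha)].
\]
This is well defined by \eqref{eq:R}. Every cell $x$ of degree $k$ satisfies
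\begin{equation}\label{eq:d}
\partial\Lambda(x)=\Lambda(\s x)-\Lambda(\t x),
\end{equation}
since both sides agree on generators and obey the formulas of Lemma \ref{lem:lin}. In particular $\partial^2=0$.

Take $\C=\Sigma^{*(3)}$. Then $\PP(u,u)=\{1\}$, and $\PP(u,v)$ is empty unless $u$ rewrites to $v$. The summands of Lemma \ref{lem:basis} with $v\neq u$ form a subcomplex $F(u)$. For $k\geq1$ we have $\Lambda(h\cdot C[\alpha]\cdot h')=(\bar h,C,\alpha)$, and this lies in $F(u)$ unless $h$ is an identity and $C$ is normal. Similarly, only the first step of a path contributes modulo $F(u)$. So $\lambda(x)$ is the class of $\Lambda(x)$ modulo $F(u)$, and
\[
L(u)=K(u)/F(u).
\]
This justifies Definition \ref{def:lead}.

\subsection{Normalisation in low degrees}\label{ss:cone}

The next lemma gives the first degrees of a normalisation strategy \cite{GM12}. To make it compatible with the exchange laws, we let cells act on normal forms. The same idea underlies the proof of Mac Lane's theorem in \cite{BD}.

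We use the $\omega$-category $\Gamma Y$ of \emph{cylinders} of an $\omega$-category $Y$; see \cite{Me} and \cite[Appendices A and B]{AM}. It is the internal hom out of the arrow category for the Gray tensor product. The functor $\Gamma$ preserves limits. The source and target functors $\Gamma Y\rightrightarrows Y$, the trivial cylinders and the concatenation $\otimes$ form a category internal to $\omega$-categories, naturally in $Y$.

The fibre of the target functor over a $0$-cell $z$ is the oplax slice of $Y$ over $z$. Write $\cdot$ and $\vc$ for the first two compositions of $Y$. The cells of the slice of dimension at most $2$ are the following, and they compose by pasting:
\begin{itemize}
\item pairs $(u,\varphi)$ with $\varphi:u\to z$;
\item pairs $(f,\Phi):(u,\varphi)\to(v,\psi)$ with $f:u\to v$ and $\Phi:f\cdot\psi\to\varphi$;
\item pairs $(A,\Theta):(f,\Phi)\to(g,\Psi)$ with $A:f\to g$ and $\Theta:(A\cdot\psi)\vc\Psi\to\Phi$.
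\end{itemize}
A pair of the last two kinds is invertible when both of its entries are.

\begin{lem}\label{lem:cone}
One can choose a path $\sigma_u:u\to\hat u$ for each forest $u$, a cell $\sigma_f:f\cdot\sigma_v\to\sigma_u$ for each $f:u\to v$ of degree $0$, and a cell $\sigma_A:(A\cdot\sigma_v)\vc\sigma_g\to\sigma_f$ for each $A:f\to g$ of degree $1$ in $\C(u,v)$, such that
\[
\sigma_{A\vc B}=\bigl((A\cdot\sigma_v)\vc\sigma_B\bigr)\star_4\sigma_A,\qquad
\sigma_{h\cdot A\cdot h'}=(h\cdot f\cdot\sigma_{h'})\vc(h\cdot\sigma_A)\vc\sigma_h
\]
for all composable $A,B$ of degree $1$ and $h,h'$ of degree $0$.
\end{lem}
\begin{proof}
For parallel $1$-cells $a,b$, let $\D(a,b)$ be the $\omega$-category of cells of $\C$ from $a$ to $b$. Its $0$-cells are forests. For a cell $x$ of $\D(a,b)$, let $\hat x$ be the normal form of $\org x$. It is constant on each connected component of $\D(a,b)$.

Let $\E(a,b)$ be the $\omega$-category of pairs $(x,\varphi)$ of the following kind. The cell $x$ lies in $\D(a,b)$. The family $\varphi$ assigns, to each normal forest $w$ with target $a$, a cylinder $\varphi_w$ from $w\star_1x$ to the identity of $\widehat{w\star_1x}$. The compositions are componentwise.

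Since $\Gamma$ preserves products, $\star_0$ and $\star_1$ extend to cylinders. There they satisfy the same axioms and commute with $\otimes$. Since $\Sigma$ is arboreal, a normal forest with target $a\star_0a'$ is uniquely of the form $w\star_0w'$, with $w,w'$ normal of targets $a,a'$. Moreover normal forms commute with $\star_0$. We can therefore define $\omega$-functors by
\begin{align*}
(x,\varphi)\star_0(x',\varphi')&=(x\star_0x',\xi),&\xi_{w\star_0w'}&=\varphi_w\star_0\varphi'_{w'},\\
(x,\varphi)\star_1(y,\psi)&=(x\star_1y,\zeta),&\zeta_w&=(\varphi_w\star_1y)\otimes\psi_{\widehat{w\star_1x}},
\end{align*}
where $y$ also denotes the trivial cylinder on $y$.

The first operation is associative. So is the second, since both bracketings of $(x,\varphi)\star_1(y,\psi)\star_1(z,\chi)$ have the components
\[
(\varphi_w\star_1y\star_1z)\otimes(\psi_{\widehat{w\star_1x}}\star_1z)\otimes\chi_{\widehat{w\star_1x\star_1y}}.
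\]
The units are the identity forests with trivial cylinders. The exchange law between the two operations follows from that of $\C$, because $\star_0$ commutes with $\otimes$ and with normal forms. Hence the $\E(a,b)$ assemble into an $\omega$-category $\E$, with the same $0$-cells and $1$-cells as $\C$, and with a projection $\E\to\C$.

We use (P3) to build a section of this projection up to dimension $4$. To lift a $2$-generator $\gamma$, choose for each $w$ a path from $w\star_1\gamma$ to its normal form. To lift a $3$-generator, we need for each $w$ a cell between two parallel cells of degree $0$ in some $\C(u,\hat u)$. It exists by connectedness. To lift a $4$-generator, we need for each $w$ a cell between two parallel cells of degree $1$ in some $\C(u,\hat u)$. It exists by simple connectedness. The lifts of invertible generators are invertible, by the description of the slices.

Identity forests are normal, so we may take the component $w=1_a$ of the section. This defines $\sigma$. Each $\sigma_u$ is a composite of paths, hence a path. The two formulas express that $\sigma$ is a functor to the slices.
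\end{proof}

\subsection{A Hurewicz theorem}\label{ss:hur}

Fix $u$, and take $\sigma_u$ as the base point of $\C(u,\hat u)$. Let $G_1$ be the group of cells $\sigma_u\to\sigma_u$. For $k\geq2$, let $G_k$ be the group, under $\vc$, of the cells of degree $k$ whose target is the iterated identity of $\sigma_u$. The source gives homomorphisms $\delta:G_k\to G_{k-1}$, with kernels $Z_k$.

These groups form the crossed complex of $\C(u,\hat u)$ at the base point, and we use the following facts \cite{BH}. The group $Z_2$ is central in $G_2$, and $G_k$ is abelian for $k\geq3$. The subgroup $\delta G_2$ of $G_1$ acts by inner automorphisms on $G_2$, and trivially on $G_k$ for $k\geq3$. Since $\C(u,\hat u)$ is connected, it is coherent in degree $k\geq2$ if and only if $Z_k=\delta G_{k+1}$.

\begin{lem}\label{lem:ab}
For $k\geq2$, the map $\Lambda$ induces an isomorphism $G_k^{\mathrm{ab}}\to K_k(u)$.
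\end{lem}
\begin{proof}
In this proof, inverses are taken for $\vc$. For a cell $x$ of degree $k$ in $\C(u,\hat u)$, choose a cell $B:\sigma_u\to\s_3x$ of degree $1$. Let $\cl(x)\in G_k^{\mathrm{ab}}$ be the class of $B\vc x\vc(\t x)^{-1}\vc B^{-1}$. Simple connectedness gives $G_1=\delta G_2$. So $G_1$ acts trivially on $G_k^{\mathrm{ab}}$, and $\cl(x)$ does not depend on $B$. The map $\cl$ vanishes on identities and is additive for $\vc$. It is additive for the higher compositions too, since $x\star_jy=x\vc(\t_jx)^{-1}\vc y$ for $j\geq4$. Also $\Lambda(\cl x)=\Lambda(x)$.

Put $\iota(\bar h,C,\alpha)=\cl(h\cdot C[\alpha]\cdot h')$, where $h'$ is any cell of degree $0$ ending at $\hat u$. If $B:h\to h_1$ has degree $1$ and $x$ has degree $k$, then
\[
(h\cdot x)\vc(B\cdot\t_3x)=B\cdot x=(B\cdot\s_3x)\vc(h_1\cdot x).
\]
The cells $B\cdot\t_3x$ and $B\cdot\s_3x$ have degree $1<k$, so $\cl(h\cdot x)=\cl(h_1\cdot x)$. Thus $\iota$ depends only on $\bar h$. By the same argument and connectedness, it does not depend on $h'$. By \eqref{eq:nat}, it respects the relations of $K_k(u)$. We have $\Lambda\iota=\mathrm{id}$, and (P2) gives $\iota\Lambda(x)=\cl(x)$ for every $x$.
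\end{proof}

\begin{lem}\label{lem:theta}
There are homomorphisms $\theta:G_1\to G_2$ and $\eta:K_1(u)\to K_2(u)$ with $\delta\theta=\mathrm{id}$ and $\Lambda\theta=\eta\Lambda$.
\end{lem}
\begin{proof}
The path $\sigma_{\hat u}$ is an identity. For $A\in G_1$, the cell $\theta(A)=\sigma_A\vc(\sigma_{\sigma_u})^{-1}$ therefore goes from $A$ to the identity. Lemma \ref{lem:cone} and the exchange law give
\[
\theta(A\vc B)=(A\vc\theta(B))\star_4\theta(A)=\theta(A)\vc\theta(B).
\]
For arbitrary cells of degree $1$, Lemma \ref{lem:cone} also gives
\[
\Lambda(\sigma_{A\vc B})=\Lambda(\sigma_A)+\Lambda(\sigma_B),\qquad \Lambda(\sigma_{h\cdot A\cdot h'})=\bar h\cdot\Lambda(\sigma_A).
\]
Put $\eta(h,C,A)=h\cdot\Lambda(\sigma_{C[A]})$. The second formula and \eqref{eq:nat} show that $\eta$ respects the relations of $K_1(u)$. By (P2), $\Lambda(\sigma_A)=\eta\Lambda(A)$ for every $A\in G_1$. Finally $\Lambda(\theta A)=\Lambda(\sigma_A)$.
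\end{proof}

\begin{prop}\label{prop:hur}
For $k\geq2$, the map $\Lambda$ is an isomorphism from $Z_k$ to the group of $k$-cycles of $K(u)$. The $\omega$-groupoid $\C(u,\hat u)$ is coherent in degree $k$ if and only if $H_k(K(u))=0$.
\end{prop}
\begin{proof}
By \eqref{eq:d}, we have $\partial\Lambda=\Lambda\delta$ on $G_k$. So $\Lambda$ sends $Z_k$ to cycles.

Let $k=2$. Since $Z_2$ is central, $r(x)=x\vc\theta(\delta x)^{-1}$ defines a homomorphism $G_2\to Z_2$ that is the identity on $Z_2$. Hence $Z_2$ embeds in $G_2^{\mathrm{ab}}\cong K_2(u)$. If $m$ is a cycle, write $m=\Lambda(x)$ with $x\in G_2$. Then $\Lambda(r(x))=m-\eta(\partial m)=m$.

Let $k\geq3$. Then $\Lambda:G_k\to K_k(u)$ is bijective. If $\Lambda(x)$ is a cycle, then $\delta x$ lies in $Z_{k-1}$ and $\Lambda(\delta x)=0$. By induction $\delta x$ is trivial, so $x\in Z_k$.

Finally $\Lambda:G_{k+1}\to K_{k+1}(u)$ is onto, so $\Lambda$ maps $\delta G_{k+1}$ onto the boundaries.
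\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the hypotheses and notation of Section \ref{sec:lin}. In Section \ref{ss:local} we compute the homology of the leading complexes. In Section \ref{ss:filt} we pass from them to $K(u)$, and in Section \ref{ss:end} we prove Theorems \ref{thm:main}, \ref{thm:exist} and \ref{thm:criterion}.

\subsection{Exactness of the leading complexes}\label{ss:local}

Consider the oriented chain complex of the full simplex on the steps from $u$. Any set containing a connected dominating set is connected and dominating. So the sets that are not both connected and dominating span a subcomplex. Let $Q(u)$ be the quotient by this subcomplex.

\begin{lem}\label{lem:Q}
We have $H_k(Q(u))=0$ for all $k\geq1$.
\end{lem}
\begin{proof}
We may assume that $u$ is not normal. Choose a step $f$ whose redex has its root node as deep as possible. When two subtrees meet, both contain the deeper of their two root nodes. So the redexes of all neighbours of $f$ contain the root node of the redex of $f$, and these neighbours are pairwise adjacent. (This is the usual way to find a simplicial vertex in an intersection graph of subtrees; see \cite{Ga}.)

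Let $S$ be a non-empty set of steps with $f\notin S$, such that $S\cup\{f\}$ is connected and dominating. Then $S$ contains a neighbour $g$ of $f$. Every other neighbour of $f$ is adjacent to $g$, so $S$ is dominating. Any walk through $f$ between elements of $S$ can skip $f$, so $S$ is connected.

Hence the cone operator $\kappa\langle f_0,\dots,f_k\rangle=\langle f,f_0,\dots,f_k\rangle$ preserves the subcomplex and descends to $Q(u)$. It satisfies $\partial\kappa+\kappa\partial=\mathrm{id}$ in degrees $k\geq1$.
\end{proof}

\begin{prop}\label{prop:L}
Under the Squier condition of depth $d\geq 2$, the complexes $L(u)$ and $Q(u)$ agree in degrees at most $d$, up to the sign of the differential in degree $1$. In particular $H_k(L(u))=0$ for $1\le k<d$.
\end{prop}
\begin{proof}
Lemma \ref{lem:forest} identifies the bases. We first compare the differentials on $(\square,\alpha)$. In degree $1$, a generator $f\cdot f'\to g\cdot g'$ has differential $\langle f\rangle-\langle g\rangle$. In degree $2$, consider \eqref{eq:triple}. By Lemma \ref{lem:forest} we have $\lambda(A_{f,g}\cdot p)=\langle f,g\rangle$, and likewise for the other two pairs. The factors $g\cdot B$, $f\cdot B_1$ and $h\cdot B_2$ have leading part $0$. So the differential is $\langle f,g\rangle+\langle g,h\rangle-\langle f,h\rangle$. In higher degrees we use \eqref{eq:fill}.

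Now let $C$ be a context. The element $\lambda(C[x])$ is obtained from $\lambda(x)$ by sending $(D,\beta)$ to $(C[D],\beta)$ if $C[D]$ is normal, and to $0$ otherwise. This sends $\langle f_0,\dots,f_j\rangle$ to $\langle C[f_0],\dots,C[f_j]\rangle$, because a disconnected or non-dominating set remains so in a context. So the differentials agree on all $(C,\alpha)$. The last assertion follows from Lemma \ref{lem:Q}.
\end{proof}

\subsection{Filtration by the rewriting order}\label{ss:filt}

\begin{lem}\label{lem:filt}
Let $k\geq1$, and suppose that $H_k(L(v))=0$ for every forest $v$.
\begin{enumerate}
\item For both choices of $\C$, we have $H_k(K(u))=0$.
\item For $\C=\Sigma^{*(3)}$, every $(k+1)$-cycle of $L(u)$ is the image of a cycle of $K(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the decomposition of Lemma \ref{lem:basis}. The boundaries of the generators are cells of $\Sigma^{*(3)}$, and the functor $\Sigma^{*(3)}\to\Sigma^{*(2)}$ is compatible with $\Lambda$. So for both choices of $\C$, and for $h\in\PP(u,v)$ and $m\in L(v)$,
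\[
\partial(h\otimes m)=h\otimes\partial m+(\text{terms indexed by proper reducts of }v).
\]
Let $z$ be a non-zero $k$-cycle. Its support is the finite set of $v$ for which its component $z_v$ is non-zero. Choose $v$ in the support that is not a proper reduct of another element of the support. Then $z_v$ is a cycle of $\Z[\PP(u,v)]\otimes L(v)$, so it is the boundary of some $y$ in that complex. Replacing $z$ by $z-\partial y$ removes $v$ from the support and adds only proper reducts of $v$. The multiset extension of the rewriting order is well founded \cite{BN}, so this process ends with $0$. This proves (1).

The same process shows that $H_k(F(u))=0$, since it never leaves $F(u)$. Let $m$ be a $(k+1)$-cycle of $L(u)$. Then $\partial(1\otimes m)$ is a $k$-cycle of $F(u)$, so it equals $\partial y$ for some $y\in F(u)$. The cycle $1\otimes m-y$ lifts $m$.
\end{proof}

\subsection{End of the proofs}\label{ss:end}

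\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Degrees $0$ and $1$ are covered by Theorem \ref{thm:two} and Lemma \ref{lem:forest}. Assume (2). Lemma \ref{lem:filt} gives $H_k(K(u))=0$ for $2\le k<d$ and for both choices of $\C$. Proposition \ref{prop:hur} then gives (1), and the coherence of $\Sigma^{*(2)}$.

Assume (1), and take $\C=\Sigma^{*(3)}$. We prove by induction on $k$ that $H_k(L(u))=0$ for all $u$ and $1\le k<d$. For $k=1$, this is Proposition \ref{prop:L} in depth $2$. For $k\geq2$, every $k$-cycle of $L(u)$ lifts to a cycle of $K(u)$, by Lemma \ref{lem:filt} in degree $k-1$. The lift is a boundary by Proposition \ref{prop:hur}, and so is its image in $L(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:L}, condition (2) of Theorem \ref{thm:criterion} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Critical pairs have fillings by confluence. For a critical triple, choose the paths $p,q,r$ of \eqref{eq:triple} so that they end at the normal form. Proposition \ref{prop:squier} provides $B,B_1,B_2$, and we add a generator with the resulting boundary.

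Now let $\Sigma$ satisfy the condition of depth $d\geq2$, with no generator of degree greater than $d$, and take $\C=\Sigma^{*(3)}$. Let $(f_0,\dots,f_{d+1})$ be a critical branching with source $u$. The element
\[
m=\sum_{i=0}^{d+1}(-1)^i\langle f_0,\dots,f_{i-1},f_{i+1},\dots,f_{d+1}\rangle
\]
is a boundary in $Q(u)$, hence a $d$-cycle of $L(u)$ by Proposition \ref{prop:L}. The same proposition gives $H_{d-1}(L(v))=0$ for all $v$. By Lemma \ref{lem:filt}, $m$ lifts to a cycle of $K(u)$. By Proposition \ref{prop:hur}, this cycle is $\Lambda(x)$ for some $x\in Z_d$. The cell $x$ is parallel to an identity and $\lambda(x)=m$. So a new generator from $x$ to this identity satisfies \eqref{eq:fill}.

Add such a generator for each critical $(d+2)$-fold branching. The sources of critical branchings are trees, so the polygraph remains arboreal. The groups $L_k$ and the maps $\lambda$ are unchanged for $k\le d$. The new polygraph thus satisfies the condition of depth $d+1$, and we iterate.
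\end{proof}

By Remark \ref{rem:susp}, Theorem \ref{thm:main} proves $(\mathrm S_{n,d})$ for $n\le2$. Proposition \ref{prop:squier} is the case $d=1$, and Theorem \ref{thm:counter} refutes all the other cases.

\end{document}
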